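\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\bfC{\mathbf{C}}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title[Polytope decompositions and symplectic cuts]
{Every weighted decomposition of Delzant polytopes comes from symplectic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to localization for toric manifolds. A linear relation among the weighted characteristic functions of Delzant polytopes holds for all weights if and only if it follows from symplectic cuts of Delzant polytopes. Cuts that may pass through vertices give all the unweighted relations. As an application, every invariant that is additive under symplectic cutting has a fixed point formula.
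\end{abstract}

\maketitle

\section{Introduction}

Symplectic geometry has two ways of producing identities among polytopes. One is localization, which underlies the Lawrence--Varchenko and Brianchon--Gram decompositions (see \cite{La}, \cite{V}, \cite{GGK} and \cite{HK}). The other is Lerman's symplectic cutting \cite{Le}, which splits the moment polytope of a toric manifold into two smaller ones. Karshon, Sternberg and Weitsman \cite{KSW} used weights on the boundary of a polytope to derive Euler--Maclaurin formulas from a decomposition of the first kind. Agapito and Godinho \cite{AG} found a large family of such decompositions, in which each facet has its own weight.

In this paper we determine all the linear relations, valid for arbitrary weights, among the characteristic functions of Delzant polytopes in $\R^n$. Theorem~\ref{thm:main} says that such a relation holds exactly when the polarized tangent cones at the vertices cancel term by term, and that it is then an integer combination of the relations
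$$P=P^++P^-$$
given by symplectic cuts. Every polytope used along the way is compact, convex and Delzant. The theorem also identifies the group of Delzant polytopes modulo cuts with the top homology of a complex of hyperplanes. In Theorem~\ref{thm:unweighted} we allow the cutting hyperplane to contain vertices and obtain all the relations among ordinary characteristic functions.

Let us compare this with earlier work. For arbitrary polytopes it is elementary that hyperplane cuts generate all the relations that hold almost everywhere: one cuts every polytope by every facet hyperplane. This is the idea behind the extension theorems for valuations \cite{Gr}; the harder case of lattice polytopes is due to McMullen \cite{Mc}. That argument is not available here, because most hyperplanes cut a Delzant polytope into pieces that are not Delzant. The linearization theorem of Guillemin, Ginzburg and Karshon \cite{GGK} recovers a Hamiltonian space from its fixed points, but only up to cobordisms that may be noncompact and carry degenerate forms. Fixed point data have been treated as cycles by Hattori and Masuda \cite{HM}, L\"u and Tan \cite{LT} and Darby \cite{Da}, for topological generalizations of toric manifolds. Our result is an equivariant, polarized and purely toric counterpart of the theorem of Levine and Pandharipande \cite{LP} that double point degenerations generate algebraic cobordism. Its homological form parallels the description of scissors congruence groups by Tits buildings \cite{Du}.

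After fixing notation in Section~\ref{se:cuts}, we prove in Section~\ref{se:fans} a version of the theorem in which convexity is ignored. The generators come from toric weak factorization, used in the manner of Bittner \cite{Bi}. The relations come from connectivity theorems of Church and Putman \cite{CP} and of Br\"uck, Miller, Patzt, Sroka and Wilson \cite{BMPSW}, which were proved in order to study the cohomology of $SL_n(\Z)$. In Section~\ref{se:dec} we return to convex polytopes by a finite difference identity.

In Section~\ref{se:appl} we give three applications. Every function of Delzant polytopes that is additive under symplectic cuts, with values in any abelian group, satisfies a Lawrence--Varchenko formula. Toric manifolds that are cobordant as Hamiltonian spaces are related by cuts. Finally, cuts account for all the relations among weighted Euler--Maclaurin sums.

\section{Cuts and weights}\label{se:cuts}

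\subsection{Delzant polytopes}
Let $N$ be a lattice of rank $n$ and let $V=\Hom(N,\R)$. We regard $\ell=(v,h)\in N\oplus\R$ as the affine function $\ell(x)=\langle v,x\rangle+h$ on $V$. A polytope has \emph{rational normals} if it is defined by inequalities $\ell\ge0$ of this form. If it has dimension $n$, each facet then has a unique \emph{facet function} $(v,h)$, with $v$ primitive, that vanishes on the facet and is nonnegative on the polytope.

Such a polytope is \emph{Delzant} if every vertex lies on exactly $n$ facets and their normals $v$ form a basis of $N$. These are the moment polytopes of compact symplectic toric manifolds \cite{De}. Their normal fans, which are the smooth projective fans, will be called \emph{Delzant fans}.

\begin{Definition}
A \emph{cut} consists of three Delzant polytopes $P$ and $P^\pm=P\cap\{\pm\ell\ge0\}$ in $V$. It is \emph{regular} if $\ell$ vanishes at no vertex of $P$. We write $\cS$ for the free abelian group on the Delzant polytopes in $V$ modulo the relations $P=P^++P^-$ for all regular cuts, and $\cS'$ for its quotient by the same relations for all cuts.
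\end{Definition}

The regular cuts are the symplectic cuts along levels on which the circle acts freely. We do not identify a polytope with its translates or with its images under lattice automorphisms.

\subsection{Weighted characteristic functions}
A \emph{weight system} $w$ assigns a number $q(\ell)\in\C$ to each possible facet function, subject to $q(-\ell)=1-q(\ell)$. As in \cite{AG}, we set $\one^w_P(x)=0$ for $x\notin P$ and
$$\one^w_P(x)=\prod_{\ell(x)=0}q(\ell)\qquad\text{for }x\in P,$$
where $\ell$ runs over the facet functions of $P$.

\subsection{Tangent cones and polarization}
For a torsion-free abelian group $E$, consider the polynomial ring over $\Z$ in variables $t_\ell$, for $0\ne\ell\in E$, with $t_{-\ell}=-t_\ell$. Take $E=N\oplus\R$. To the tangent cone $\bfC_x=\{\ell_1\ge0,\dots,\ell_n\ge0\}$ at a vertex $x$ of a Delzant polytope $P$ we attach the monomial $t(\bfC_x)=t_{\ell_1}\cdots t_{\ell_n}$, and we put
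$$\beta(P)=\sum_x t(\bfC_x).$$

Fix $\xi\in N\otimes\R$ that vanishes on no nonzero rational vector of $V$. The \emph{polarized cone} $\bfC_x^\sharp$ is obtained by reversing the $m_x$ edges of $\bfC_x$ on which $\xi$ is negative. Reversing an edge changes the sign of one $\ell_i$, so
\begin{equation}\label{eq:polar}
\beta(P)=\sum_x(-1)^{m_x}\,t(\bfC_x^\sharp).
\end{equation}
The monomials of distinct polarized cones are linearly independent. Thus $\beta(P)$ is the Lawrence--Varchenko decomposition of $P$, read as a formal sum of cones.

\begin{Lemma}\label{le:easy}
\emph{(a)} The maps $P\mapsto\one_P^w$ and $P\mapsto\beta(P)$ are additive under regular cuts.

\emph{(b)} If, for every $w$, the function $\sum c_i\one^w_{P_i}$ vanishes at all the vertices of the $P_i$, then $\sum c_i\beta(P_i)=0$.
\end{Lemma}

\begin{proof}
In a regular cut, a face of $P$ that meets $\{\ell=0\}$ has points on both sides of it. So at a point of $P\cap\{\ell=0\}$, the facet functions of $P^\pm$ that vanish are those of $P$ together with $\pm\ell$. Part (a) follows from $q(\ell)+q(-\ell)=1$ and $t_\ell+t_{-\ell}=0$.

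For (b), substitute $q(\ell)=\frac12+t_\ell$. Then $\one^w_P(x)$ is a polynomial of degree at most $n$. Its part of degree $n$ is $t(\bfC_x)$ if $x$ is a vertex of $P$, and is zero otherwise. Now add over all points $x$ that are vertices of some $P_i$.
\end{proof}

\section{Frames and labelled fans}\label{se:fans}

In this section $(E,N)$ denotes a surjection $\pi:E\to N$ from a torsion-free abelian group onto a lattice of rank $n$. The case we want is $E=N\oplus\R$, but the induction requires the others. A direct summand $W\subset N$ gives two new pairs, $(\pi^{-1}W,W)$ and $(E,N/W)$.

\subsection{Complexes of frames}
Let $\cB(E,N)$ be the following simplicial complex. Its vertices are the pairs $\langle\ell\rangle=\{\ell,-\ell\}$ with $\pi\ell$ primitive, and $\langle\ell_1\rangle,\dots,\langle\ell_k\rangle$ span a simplex if $\pi\ell_1,\dots,\pi\ell_k$ extend to a basis of $N$. After orienting $N$, we identify its chains of top degree $n-1$ with polynomials by
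$$t_{\ell_1}\cdots t_{\ell_n}\longleftrightarrow
\det(\pi\ell_1,\dots,\pi\ell_n)\,\big(\langle\ell_1\rangle,\dots,\langle\ell_n\rangle\big).$$
We write $Z(E,N)=\widetilde H_{n-1}(\cB(E,N);\Z)$ for the subgroup of reduced cycles. It is $\Z$ when $n=0$.

The join $\cB(\pi^{-1}W,W)*\cB(E,N/W)$ is a subcomplex of $\cB(E,N)$. The join of top chains corresponds to the product of polynomials, up to a sign that depends only on the orientations. The link of $\langle\ell\rangle$ is $\cB(E,N/\Z\pi\ell)$.

We need an enlargement of $\cB(N,N)$. A \emph{$k$-circuit} is a tuple $T=(v_0,\dots,v_k)$ in $N$ with sum zero, such that $v_1,\dots,v_k$ extend to a basis. A \emph{core} is a set of vertices $\langle v\rangle$ given by one of the following:
\begin{enumerate}
\item[(C1)] a $2$-circuit;
\item[(C2)] a $3$-circuit;
\item[(C3)] a $3$-circuit $(v_0,v_1,v_2,v_3)$ together with $v_0+v_1$;
\item[(C4)] two $2$-circuits that together span a summand of rank $4$.
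\end{enumerate}
Let $W_\kappa$ be the summand spanned by $\kappa$. The simplices of the complex $X(N)$ are the sets $\kappa\cup\tau$, where $\kappa$ is empty or a core and $\tau$ is a (possibly empty) simplex of $\cB(N,N/W_\kappa)$. Allowing only the cores (C1) gives a subcomplex $X_0(N)$.

A simplex determines its core, which consists of the vertices that take part in a linear dependence. The space of dependences has dimension one for (C1) and (C2), and dimension two for (C3) and (C4). We call this dimension the \emph{nullity}.

In \cite{CP} and \cite{BMPSW} the complexes $X_0(N)$ and $X(N)$ are denoted $\mathrm{BA}_n$ and $\mathrm{BAA}_n$, and the four kinds of simplices are called $2$-additive, $3$-additive, double-triple and double-double.

\begin{Theorem}\label{thm:conn}
Let $n\ge2$.

\emph{(a) (Church--Putman \cite{CP})} The complex $X_0(N)$ is $(n-1)$-connected.

\emph{(b) (Br\"uck--Miller--Patzt--Sroka--Wilson \cite{BMPSW})} The complex $X(N)$ is $n$-connected.
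\end{Theorem}

The other result we quote is toric weak factorization \cite{Mo2}, \cite{W}, \cite{AMR}, in the projective form given in \cite{AKMW}. The \emph{blow-up} of a smooth fan at a cone is its star subdivision at the sum of the primitive generators of that cone.

\begin{Theorem}\label{thm:wf}\emph{(Morelli, W\l odarczyk)}
Any two Delzant fans $\Sigma$ and $\Sigma'$ in $N$ are joined by a sequence of Delzant fans, each of which refines $\Sigma$ or $\Sigma'$, such that of any two consecutive fans one is a blow-up of the other.
\end{Theorem}

\subsection{Labelled fans}
\begin{Definition}
A \emph{labelled fan} for $(E,N)$ is a Delzant fan in $N$ together with a label $\ell\in\pi^{-1}(v)$ for each primitive ray generator $v$. The abelian group $\cV(E,N)$ is generated by the labelled fans, with the following relations. Take a regular cut of a Delzant polytope in $V$, with primitive normal $u$. Give the facets of this polytope arbitrary labels, and choose any $\ell\in\pi^{-1}(u)$. On the two pieces, keep the old labels and label the new facets $\ell$ and $-\ell$. Then the labelled fan of the polytope is the sum of those of the pieces.
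\end{Definition}

For a labelled fan $P$, let $\beta(P)$ be the sum over the maximal cones of the monomials $t_{\ell_1}\cdots t_{\ell_n}$ of their labels. It is the image of the fundamental cycle of a triangulated sphere, and it is additive by the argument of Lemma~\ref{le:easy}. So we have a homomorphism
$$\beta:\cV(E,N)\to Z(E,N).$$

Let $F$ and $B$ be labelled fans for $(\pi^{-1}W,W)$ and $(E,N/W)$. We define $F*B$ to have the labels of both. A maximal cone of $F*B$ is spanned by the images in $N$ of the labels of a maximal cone of $F$ and of a maximal cone of $B$. This is the fan of a toric bundle.

\begin{Lemma}\label{le:product}
This defines an associative bilinear product
$$\cV(\pi^{-1}W,W)\times\cV(E,N/W)\to\cV(E,N),$$
and $\beta(F*B)=\beta(F)\beta(B)$.
\end{Lemma}

\begin{proof}
Let $v_i\in W$ and $w_j\in N$ be the images of the labels of $F$ and $B$. Choose Delzant polytopes $F_0$ and $B_0$ with the given fans, and let $g_i$ and $k_j$ be the constant terms of their facet functions. For any fixed real numbers $h_j$, consider
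\begin{equation}\label{eq:bundle}
\{x\in V\mid\langle v_i,x\rangle+g_i\ge0,\ \ \langle w_j,x\rangle+h_j+\lambda k_j\ge0\}.
\end{equation}
Restriction to $W$ maps this set to $F_0$. Each fiber is, up to translation, $\lambda B_0$ with its facets moved by amounts that are bounded independently of $\lambda$. For large $\lambda$ all the fibers therefore have the fan of $B_0$, and \eqref{eq:bundle} is a Delzant polytope with the fan of $F*B$.

Its vertices lie over those of $F_0$, so a regular cut of $F_0$ pulls back to a regular cut. A regular cut of $B_0$ keeps its combinatorial type under small displacements of the facets and of the cutting hyperplane. For large $\lambda$, and for any lift of its normal to $N$, it therefore gives a regular cut of \eqref{eq:bundle}. In both cases the pieces have the product fans, so $*$ respects the relations. The remaining claims are immediate.
\end{proof}

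\subsection{Basic relations}
We write $\Delta(\ell_0,\dots,\ell_k)$ for the fan of a Delzant $k$-simplex with the indicated labels. If $\sigma$ is a cone of a labelled fan $P$, then $P_\sigma$ denotes the fan of the corresponding face, in $N$ modulo the span of $\sigma$, with the inherited labels.

Suppose that $P'$ is obtained from $P$ by changing the label of one ray $v$ from $\ell$ to $\ell'$. A cut parallel and close to the corresponding facet gives
\begin{equation}\label{eq:move}
P=P'+\Delta(\ell,-\ell')*P_v .
\end{equation}
Apply this in rank one to $P=\Delta(\ell,-\ell)$, first with $\ell'=\ell$ and then with any $\ell'$. We get
\begin{equation}\label{eq:segment}
\Delta(\ell,-\ell)=0,\qquad\Delta(-\ell,\ell')=-\Delta(\ell,-\ell').
\end{equation}

Next let $\sigma$ have labels $\ell_1,\dots,\ell_k$, with $k\ge2$, and put $u=\ell_1+\dots+\ell_k$. Let $\mathrm{Bl}_\sigma P$ be the blow-up, with the new ray labelled $u$. Cutting off a small neighborhood of the corresponding face gives
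\begin{equation}\label{eq:blowup}
P=\mathrm{Bl}_\sigma P+\Delta(\ell_1,\dots,\ell_k,-u)*P_\sigma .
\end{equation}
In particular, for $k\ge3$ and $u=\ell_0+\ell_1$,
\begin{equation}\label{eq:split}
\Delta(\ell_0,\dots,\ell_k)=\Delta(u,\ell_2,\dots,\ell_k)*\Delta(\ell_0,\ell_1)
+\Delta(\ell_0,\ell_1,-u)*\Delta(\ell_2,\dots,\ell_k).
\end{equation}

\begin{Lemma}\label{le:sign}
If $T$ is a $k$-circuit spanning $W$, and $k$ is $2$ or $3$, then $\Delta(-T)=(-1)^k\Delta(T)$ in $\cV(W,W)$.
\end{Lemma}

\begin{proof}
Let $T=(a,b,c)$ and let $P$ be the fan with the five rays $a,-c,b,-a,-b$. It is the blow-up of $\Delta(a,-a)*\Delta(b,-b)$ at the cone $\{a,b\}$. It is also the blow-up of $\Delta(a,-a)*\Delta(-c,-b)$ at the cone $\{-c,-a\}$. Both products vanish by \eqref{eq:segment}, so \eqref{eq:blowup} gives $\Delta(T)=-P=\Delta(-T)$. The case $k=3$ follows from this, \eqref{eq:split} and \eqref{eq:segment}.
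\end{proof}

\subsection{The group of labelled fans}

\begin{Theorem}\label{thm:fans}
For every pair $(E,N)$, the map $\beta:\cV(E,N)\to Z(E,N)$ is an isomorphism.
\end{Theorem}

\begin{proof}
We use induction on $n$, for all $E$ at once. For $n=0$ both groups are $\Z$. We first reduce to the case $E=N$, and then compare $\cV(N,N)$ with the chains of $X(N)$.

\medskip
{\bf Step 1:} Choose a splitting $E=N\oplus\ker\pi$, so that $N\subset E$. Let $\alpha$ be a combination of labelled fans with $\beta(\alpha)=0$. Suppose that a label $\ell\notin N$ occurs in it, and put $v=\pi\ell$. Replace every label $\ell$ by $v$ and every label $-\ell$ by $-v$, and call the result $\alpha'$. By \eqref{eq:move} and \eqref{eq:segment},
$$\alpha=\alpha'+\Delta(\ell,-v)*\eta\qquad\text{for some }\eta\in\cV(E,N/\Z v).$$
Hence $0=\beta(\alpha')+(t_\ell-t_v)\beta(\eta)$. The variable $t_\ell$ occurs neither in $\beta(\alpha')$ nor in $\beta(\eta)$, so $\beta(\eta)=0$. By induction $\eta=0$, and so $\alpha=\alpha'$. After finitely many such steps all the labels lie in $N$.

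Similarly, suppose that a cycle $z$ involves $\langle\ell\rangle$ with $\ell\notin N$. The coefficient of $t_\ell$ in $z$ is a cycle of the link, so by induction it equals $\beta(\eta)$ for some $\eta$. Subtracting $\beta(\Delta(\ell,-v)*\eta)$ from $z$ removes $\langle\ell\rangle$ and introduces no vertex other than $\langle v\rangle$.

Thus both injectivity and surjectivity reduce to the case $E=N$. If $n=1$ both groups are then zero, by \eqref{eq:segment}. From now on $E=N$ and $n\ge2$.

\medskip
{\bf Step 2:} Orient each core $\kappa$ of nullity one, and consider the group of $n$-chains
$$K(N)=\bigoplus_\kappa\,\kappa*Z(N,N/W_\kappa)\ \subset\ C_n(X(N)).$$
The core $\kappa$ comes from a circuit $T$, which is unique up to order and an overall sign. By Lemma~\ref{le:sign}, the subgroup
$$\cV_\kappa=\Delta(T)*\cV(N,N/W_\kappa)\ \subset\ \cV(N,N)$$
depends only on $\kappa$. We have $\beta(\Delta(T))=\pm\partial\kappa\neq0$. By induction, $\beta$ therefore maps $\cV_\kappa$ isomorphically onto $\partial\kappa*Z(N,N/W_\kappa)$. Let $\Phi_N(\kappa*z)$ be the element of $\cV_\kappa$ that is mapped to $\partial\kappa*z$. This defines a homomorphism
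$$\Phi_N:K(N)\to\cV(N,N)\qquad\text{with}\qquad\beta\circ\Phi_N=\partial .$$

The map $\Phi_N$ is onto. Indeed, Theorem~\ref{thm:wf} joins any Delzant fan to the fan of a simplex. By \eqref{eq:blowup}, the fan is then a combination of products $\Delta(T)*B$, where $T$ is a $k$-circuit with $k\ge2$. Repeated use of \eqref{eq:split} reduces $k$ to $2$.

It also follows that $\beta$ is onto. By Theorem~\ref{thm:conn}(a), any $z\in Z(N,N)$ is the boundary of an $n$-chain $c=\sum\kappa*z_\kappa$ of $X_0(N)$. The part of $\partial c$ with core $\kappa$ is $\pm\kappa*\partial z_\kappa$, and it must vanish. So $c\in K(N)$ and $z=\beta(\Phi_N(c))$.

\medskip
{\bf Step 3:} Let $\nu$ be an oriented core of nullity two and let $W=W_\nu$. The map $\Phi_W$ is defined as in Step 2. We claim that
\begin{equation}\label{eq:local}
\partial\nu\in K(W)\qquad\text{and}\qquad\Phi_W(\partial\nu)=0 .
\end{equation}
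Once the first statement is known we have $\beta(\Phi_W(\partial\nu))=\partial\partial\nu=0$, and this will determine all the signs.

In case (C4) we have $\nu=\pm\kappa*\kappa'$, with $2$-circuits $T$ and $T'$. Then $\partial\nu=\pm\kappa*\partial\kappa'\pm\kappa'*\partial\kappa$ lies in $K(W)$, and
$$\Phi_W(\partial\nu)=\pm\Delta(T)*\Delta(T')\pm\Delta(T')*\Delta(T).$$
The two products are the same fan, and its image under $\beta$ is not zero. So the signs are opposite and the sum vanishes.

In case (C3), put $u=v_0+v_1$. Let $\kappa_0,\kappa_1,\kappa_2$ be the cores of the circuits $(v_0,v_1,v_2,v_3)$, $(u,v_2,v_3)$ and $(v_0,v_1,-u)$. Then
$$\partial\nu=\pm\kappa_0\pm\kappa_1*(\langle v_0\rangle-\langle v_1\rangle)
\pm\kappa_2*(\langle v_2\rangle-\langle v_3\rangle)\ \in\ K(W).$$
Let $P_1=\Delta(u,v_2,v_3)*\Delta(v_0,v_1)$ and $P_2=\Delta(v_0,v_1,-u)*\Delta(v_2,v_3)$. Up to sign, $\Phi_W$ sends the three terms to $\Delta(v_0,v_1,v_2,v_3)$, $P_1$ and $P_2$. By \eqref{eq:split} the first of these equals $P_1+P_2$, so $\Phi_W(\partial\nu)$ is a combination of $P_1$ and $P_2$. The monomial $t_{v_0}t_{v_2}t_{v_3}$ occurs only in $\beta(P_1)$, and $t_{v_0}t_{v_1}t_{v_2}$ occurs only in $\beta(P_2)$. So both coefficients vanish, which proves \eqref{eq:local}.

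\medskip
{\bf Step 4:} Suppose that $\beta(\alpha)=0$, and write $\alpha=\Phi_N(c)$. Then $\partial c=0$, so Theorem~\ref{thm:conn}(b) gives $c=\partial d$ for an $(n+1)$-chain $d$ of $X(N)$. A simplex with $n+2$ vertices has nullity two. Hence $d=\sum\nu*y_\nu$, where $\nu$ runs over cores of nullity two and $y_\nu$ is a top chain of $\cB(N,N/W_\nu)$. Thus
$$c=\sum_\nu\partial\nu*y_\nu+\sum_\nu\pm\,\nu*\partial y_\nu .$$
The simplices in $c$ and in the first sum have nullity one, while those of $\nu*\partial y_\nu$ have core $\nu$. So every $y_\nu$ is a cycle, and $c=\sum\partial\nu*y_\nu$.

Fix $\nu$, and put $W=W_\nu$ and $y=y_\nu$. By induction there is $\eta\in\cV(N,N/W)$ such that $\beta(\gamma*\eta)=\beta(\gamma)*y$, as chains, for all $\gamma\in\cV(W,W)$. Let $\kappa*z$ lie in one of the summands of $K(W)$. By associativity, $\Phi_W(\kappa*z)*\eta$ lies in $\cV_\kappa$, and its image under $\beta$ is $\partial\kappa*z*y$. It therefore equals $\Phi_N(\kappa*z*y)$. By linearity and \eqref{eq:local},
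$$\Phi_N(\partial\nu*y)=\Phi_W(\partial\nu)*\eta=0 .$$
Adding over $\nu$ gives $\alpha=0$.
\end{proof}

\section{Polytope decompositions}\label{se:dec}

From now on $n\ge1$, $E=N\oplus\R$ and $\cV=\cV(E,N)$. Labelling the normal fan of a Delzant polytope by its facet functions gives a homomorphism $\iota:\cS\to\cV$. Most labelled fans do not come from convex polytopes. They are virtual polytopes, in the spirit of \cite{PK}. To use Theorem~\ref{thm:fans} we must express them, and the relations among them, through convex ones.

\subsection{Finite differences}
Fix a Delzant fan $\Sigma$ with rays $v_1,\dots,v_m$. For $h\in\R^m$, let $(\Sigma,h)$ be this fan with the labels $(v_i,h_i)$, and let $P(h)=\{x\mid\langle v_i,x\rangle+h_i\ge0\}$. Let $A\subset\R^m$ be the open convex cone of those $h$ for which $P(h)$ is a Delzant polytope with fan $\Sigma$. For $h\in A$, let $f(h)\in\cS$ be the class of $P(h)$. We use the difference operators
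$$D_ag(h)=g(h)-g(h+a).$$

\begin{Lemma}\label{le:box}
Suppose that the rays $v_i$, $i\in S$, do not span a cone of $\Sigma$. If $\delta_i>0$ and the box $h-\sum_{i\in S}[0,\delta_i]e_i$ lies in $A$, then the alternating sum of $f$ over the corners of this box is zero.
\end{Lemma}

\begin{proof}
Put $\ell_i=(v_i,h_i)$ and $\delta_J=\sum_{j\in J}\delta_je_j$. For disjoint $I,J\subset S$, let
$$Q_{I,J}=\{x\in P(h-\delta_J)\mid\ell_i(x)\le\delta_i\ \text{ for }i\in I\}.$$
The functions $\ell_i$, $i\in I$, map $Q_{I,J}$ to $\prod_{i\in I}[0,\delta_i]$. The fiber over $s$ is the intersection of the facets of $P(h-\delta_J-s)$ indexed by $I$. So $Q_{I,J}$ is empty if $I$ does not span a cone. Otherwise all the fibers have the same fan, and $Q_{I,J}$ is Delzant.

Let $k\in S\setminus(I\cup J)$. A vertex of $Q_{I,J}$ is a vertex of some $P(h-\delta_J-s)$. If $\ell_k\ne0$ there, it remains a vertex off the $k$th facet when that facet is moved inward by $\delta_k$, so $\ell_k>\delta_k$. Thus $\{\ell_k=\delta_k\}$ either misses $Q_{I,J}$ or defines a regular cut. Counting the empty set as zero, we get
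$$Q_{I\cup k,J}=Q_{I,J}-Q_{I,J\cup k}\qquad\text{in }\cS.$$
By induction, $0=Q_{S,\varnothing}=\sum_{J\subset S}(-1)^{|J|}f(h-\delta_J)$.
\end{proof}

We call a family $\bfa=(a_1,\dots,a_r)$ in $A$ \emph{anchored} if, for each maximal cone $\sigma$, some $a_j$ has zero coordinates at all the rays of $\sigma$. For example, we may take the translates of one polytope that put each vertex in turn at the origin. We write $D_\bfa=D_{a_1}\cdots D_{a_r}$.

\begin{Lemma}\label{le:diff}
If $\bfa$ is anchored, then $D_\bfa f=0$ on $A$.
\end{Lemma}

\begin{proof}
Fix $h\in A$. The compact set $h+\sum_j[0,1]a_j$ lies in $A$. Approximate each segment $[0,1]a_j$ closely by a path from $0$ to $a_j$ made of short coordinate steps, using only coordinates in which $a_j$ is not zero. Then $D_{a_j}$ is a telescoping sum of translated differences along these steps.

Multiplying out, $D_\bfa f(h)$ becomes a sum of mixed differences in coordinate directions $i_1,\dots,i_r$, each taken within a small ball contained in $A$. For every maximal cone $\sigma$, some $v_{i_j}$ is not a ray of $\sigma$. So $S=\{i_1,\dots,i_r\}$ spans no cone, and each mixed difference vanishes by Lemma~\ref{le:box}.
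\end{proof}

\begin{Proposition}\label{pr:real}
The map $\iota:\cS\to\cV$ is an isomorphism.
\end{Proposition}

\begin{proof}
We construct a left inverse $\rho$. Given $h\in\R^m$, choose an anchored family $\bfa$ with $h+a_j\in A$ for all $j$. Any large multiple of an anchored family will do. Put
\begin{equation}\label{eq:rho}
\rho(\Sigma,h)=(1-D_\bfa)f(h)
=\sum_{\varnothing\ne J\subset\{1,\dots,r\}}(-1)^{|J|-1}f\Big(h+\sum_{j\in J}a_j\Big).
\end{equation}
Only values of $f$ on $A$ appear. If $\bfb$ is another such family, Lemma~\ref{le:diff} shows that both choices give $(1-D_\bfa)(1-D_\bfb)f(h)$. So $\rho(\Sigma,h)$ is well defined, and it equals $f(h)$ for $h\in A$. Moreover, for every anchored $\bfa$ and every $h\in\R^m$, a large family $\bfb$ gives
\begin{equation}\label{eq:rec}
D_\bfa\,\rho(\Sigma,h)=(1-D_\bfb)D_\bfa f(h)=0 .
\end{equation}

We check the relations of $\cV$. Take a regular cut of $P(h_0)$ by $(u,c_0)$, and let $\Sigma^\pm$ be the fans of the pieces. Each $(h,c)\in\R^{m+1}$ gives labellings $h^\pm$ of $\Sigma^\pm$ that depend linearly on $(h,c)$. We must show that
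$$G(h,c)=\rho(\Sigma,h)-\rho(\Sigma^+,h^+)-\rho(\Sigma^-,h^-)$$
vanishes. Let $U$ be the set of $(h,c)$ such that $h\in A$ and $(u,c)$ has, at each vertex of $P(h)$, the same sign as in the given cut. This is an open convex cone. Its points are regular cuts with the same three fans, so $G=0$ on $U$.

For each vertex $x$ of either piece, translate the given cut so that $x$ is at the origin. We get points $a_x\in U$, whose images form anchored families for $\Sigma$, $\Sigma^+$ and $\Sigma^-$. Given $(h,c)$, scale them so that $(h,c)+a_x\in U$ for all $x$. By \eqref{eq:rec}, $\prod_xD_{a_x}G(h,c)=0$. Every term of this difference other than $G(h,c)$ is a value of $G$ on $U$. Hence $G(h,c)=0$, and $\rho:\cV\to\cS$ is a homomorphism with $\rho\circ\iota=\mathrm{id}$.

Finally, each monomial of $\beta(\Sigma,h)$ depends only on the coordinates of $h$ at one maximal cone, so $D_\bfa$ annihilates it. By Theorem~\ref{thm:fans},
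\begin{equation}\label{eq:recV}
D_\bfa(\Sigma,h)=0\qquad\text{in }\cV .
\end{equation}
Together with \eqref{eq:rho}, this says that $\iota\circ\rho=\mathrm{id}$.
\end{proof}

\subsection{Weighted decompositions}
We can now prove our main result.

\begin{Theorem}\label{thm:main}
Let $P_1,\dots,P_s$ be Delzant polytopes in $V$ and let $c_1,\dots,c_s$ be integers. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_ic_i\one^w_{P_i}=0$ for every weight system $w$.
\item[(ii)] $\sum_ic_i\sum_x(-1)^{m_x}\bfC_x^\sharp=0$ as a formal sum of cones, where $x$ runs over the vertices of $P_i$.
\item[(iii)] The formal sum $\sum_ic_iP_i$ is an integer combination of expressions $P-P^+-P^-$ given by regular cuts of Delzant polytopes.
\end{enumerate}
Moreover, $\beta$ is an isomorphism
$$\cS\ \cong\ \widetilde H_{n-1}\big(\cB(N\oplus\R,N);\Z\big).$$
In particular, $\cS$ is a free abelian group.
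\end{Theorem}

\begin{proof}
The isomorphism is given by Proposition~\ref{pr:real} and Theorem~\ref{thm:fans}. By \eqref{eq:polar}, condition (ii) says that $\beta(\sum c_iP_i)=0$, so (ii) implies (iii). Lemma~\ref{le:easy} shows that (iii) implies (i) and that (i) implies (ii).
\end{proof}

\begin{Remark}\label{re:rational}
Condition (iii) allows auxiliary Delzant polytopes, which are added and later removed. We do not claim that they can be avoided. If the $P_i$ have rational vertices, then the auxiliary polytopes can be taken to have rational vertices too. Indeed, Theorem~\ref{thm:fans} applies to $E=N\oplus\Q$, and all the choices in the last subsection can be made rational.
\end{Remark}

\subsection{Other decompositions}
Ordinary characteristic functions satisfy more relations. For instance, a square is the union of two Delzant triangles, but this cut is not regular and (ii) fails for it. We now show that cuts through vertices supply all the missing relations. As in Morelli's description of the polytope algebra \cite{Mo1}, we represent a general polytope by its support function on a smooth fan.

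\begin{Theorem}\label{thm:unweighted}
The map $P\mapsto\one_P$ is an isomorphism from $\cS'$ onto the subgroup of $L^1(V)$ generated by the characteristic functions of all polytopes with rational normals. In particular, every relation $\sum c_i\one_{P_i}=0$ among Delzant polytopes that holds almost everywhere follows from cuts of Delzant polytopes.
\end{Theorem}

\begin{proof}
By Proposition~\ref{pr:real} we may regard $\cS'$ as a quotient of $\cV$. We construct the inverse map.

\medskip
{\bf Step 1:} We show that
\begin{equation}\label{eq:collapsed}
\Delta(\ell_0,\dots,\ell_k)*B=0\ \text{ in }\cS'\qquad\text{whenever }\ell_0+\dots+\ell_k=0\ \text{ in }E.
\end{equation}
By \eqref{eq:segment} and \eqref{eq:split} we may assume that $k=2$. Write the labels as $a,-b,b-a$, and let $W$ be the summand spanned by their linear parts. The rectangle $R=\{0\le a\le2,\ 0\le b\le1\}$ in $\Hom(W,\R)$ is cut by $a-b$ into a Delzant trapezoid $R^+$ and a Delzant triangle $R^-$. Only the vertex $a=b=0$ contributes to
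$$\beta(R^++R^--R)=t_bt_{a-b}+t_at_{b-a}-t_at_b=\beta(\Delta(a,-b,b-a)).$$
By Theorem~\ref{thm:fans}, $\Delta(a,-b,b-a)=R^++R^--R$ in $\cV(W\oplus\R,W)$.

Write $B=B_h$, where $h$ is the vector of constant terms of its labels, and let $G(h)$ be the class of $(R^++R^--R)*B_h$ in $\cS'$. Let $\bfb$ be an anchored family for the fan of $B$. As in \eqref{eq:recV}, Theorem~\ref{thm:fans} gives $D_\bfb B_h=0$ in $\cV(E,N/W)$, so $D_\bfb G(h)=0$. Scale $\bfb$ by a large factor. At each point of this difference other than $h$, the three products are then actual polytopes of the form \eqref{eq:bundle}, and they form a cut. So $G$ vanishes at those points, and hence at $h$.

\medskip
{\bf Step 2:} Let $Q$ be a nonempty polytope with rational normals, of any dimension, and put $h_Q(v)=-\min_Q\langle v,\cdot\rangle$. By projective resolution of toric singularities \cite[\S11.1]{CLS}, there is a Delzant fan $\Sigma$ such that $h_Q$ is linear on each cone. We may even choose one fan for finitely many $Q$ at once.

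Let $[Q]\in\cS'$ be the class of $(\Sigma,h_Q)$. When $\Sigma$ is blown up, the label of the new ray is the sum of the labels of the center. By \eqref{eq:blowup} and \eqref{eq:collapsed} the class does not change. Theorem~\ref{thm:wf} then shows that $[Q]$ does not depend on $\Sigma$. In particular, $[P]=P$ for a Delzant polytope $P$.

If $\dim Q<n$, then $Q$ lies in a hyperplane $\{\ell=0\}$ with primitive normal $v$. Write $N=\Z v\oplus N'$ and take for $\Sigma$ a product fan. Then $(\Sigma,h_Q)$ has the form $\Delta(\ell,-\ell)*B$, so $[Q]=0$.

\medskip
{\bf Step 3:} Let a hyperplane with rational normal divide $Q$ into $Q^+$ and $Q^-$, with nonempty intersection $Q^0$. If a linear function attains its minimum over $Q$ in one piece, then by convexity it attains its minimum over the other piece in $Q^0$. Hence
$$h_Q=\max(h_{Q^+},h_{Q^-}),\qquad h_{Q^0}=\min(h_{Q^+},h_{Q^-}).$$
Choose $\Sigma$ so that all four functions are linear on its cones. The maximum of two linear functions on a cone is linear only if one dominates the other. So on each maximal cone the unordered pairs $\{h_Q,h_{Q^0}\}$ and $\{h_{Q^+},h_{Q^-}\}$ agree. Therefore $\beta$ annihilates
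$$(\Sigma,h_Q)+(\Sigma,h_{Q^0})-(\Sigma,h_{Q^+})-(\Sigma,h_{Q^-}).$$
Theorem~\ref{thm:fans} and Step 2 give $[Q]=[Q^+]+[Q^-]$.

Now suppose that $\sum c_i\one_{Q_i}=0$ almost everywhere, where the $Q_i$ have dimension $n$. Cut each $Q_i$ by the facet hyperplanes of all of them. Each cell of this arrangement has total coefficient zero, so $\sum c_i[Q_i]=0$. Thus $\one_Q\mapsto[Q]$ is a well defined homomorphism, and it is a left inverse of the map in the theorem.

It is also a right inverse. For anchored $\bfa$, the points $h_Q+a_j$ lie in $A$, so $[Q]$ is given by \eqref{eq:rho}. Apply Lemma~\ref{le:diff} at $h_Q+\varepsilon a_1$, pass to characteristic functions and let $\varepsilon\to0^+$. The limit says that the image of $[Q]$ in $L^1(V)$ is $\one_Q$.
\end{proof}

\begin{Remark}
Equivalently, a function of Delzant polytopes that is additive under all cuts has exactly one extension to the $n$-dimensional polytopes with rational normals that is additive under dissection.
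\end{Remark}

\section{Localization and Euler--Maclaurin formulas}\label{se:appl}

\subsection{Additive invariants}
Let $\psi$ be a function on unimodular affine cones that changes sign when one edge is reversed. The sum of $\psi$ over the tangent cones at the vertices is clearly additive under regular cuts. There are no other additive functions.

\begin{Corollary}\label{co:loc}
Let $\varphi$ be a function from the Delzant polytopes in $V$ to an abelian group, and suppose that $\varphi(P)=\varphi(P^+)+\varphi(P^-)$ for all regular cuts. Then there is a function $\psi$ as above, with values in the same group, such that
$$\varphi(P)=\sum_x\psi(\bfC_x)=\sum_x(-1)^{m_x}\psi(\bfC_x^\sharp)$$
for every Delzant polytope $P$, where $x$ runs over its vertices.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\varphi$ defines a homomorphism on $Z(E,N)$. The quotient of the group of top chains by $Z(E,N)$ is a group of boundaries, so it is free. Hence $Z(E,N)$ is a direct summand, and $\varphi$ extends to all top chains. Let $\psi(\bfC)$ be the value of this extension on $t(\bfC)$.
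\end{proof}

No continuity or invariance of $\varphi$ is assumed.

\subsection{Cobordism}
Let $T=(N\otimes\R)/N$, and let $M_P$ be the symplectic toric manifold with moment image $P$. Cutting preserves the Hamiltonian cobordism class \cite{GGK}. Here is the converse.

\begin{Corollary}
Let $Y$ be a compact oriented $T$-manifold with an invariant closed $2$-form and a moment map. Suppose that its boundary, with the restricted form and moment map, is the union of the manifolds $M_{P_i}$ and of the manifolds $M_{Q_j}$ with reversed orientation. Then $\sum P_i-\sum Q_j$ is a combination of regular cuts.
\end{Corollary}

\begin{proof}
Discard the closed components of $Y$. The action on each remaining component is effective, so the fixed set consists of circles and arcs. The arcs pair up the fixed points of the boundary. Along an arc, the moment map and the real normal representation are constant. The tangent cones at its two ends therefore have the same apex, and differ by reversing some number $k$ of edges.

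Reversing an edge conjugates one complex line of the representation. So the two complex orientations differ by $(-1)^k$, as do the two monomials. The boundary orientations at the two ends are opposite, and so their contributions to $\beta(\sum P_i-\sum Q_j)$ cancel. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Weighted Euler--Maclaurin sums}
For a Delzant polytope $P$ with vertices in $N^*=\Hom(N,\Z)$ and a polynomial $p$, put
$$S^w_P(p)=\sum_{x\in N^*}\one^w_P(x)\,p(x).$$
These are the sums computed by the exact weighted Euler--Maclaurin formula of \cite{AG}.

\begin{Corollary}
Let $P_i$ be integral Delzant polytopes. Then $\sum c_iS^w_{P_i}(p)=0$ for all $w$ and $p$ if and only if, for some integer $k\ge1$, the formal sum $\sum c_i\,(kP_i)$ of the dilated polytopes is a combination of regular cuts of integral Delzant polytopes into integral Delzant polytopes.
\end{Corollary}

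\begin{proof}
Polynomials take arbitrary values on a finite set. So if the sums vanish, then $\sum c_i\one^w_{P_i}$ vanishes on $N^*$, which contains all the vertices. By Lemma~\ref{le:easy}(b), Theorem~\ref{thm:main} and Remark~\ref{re:rational}, $\sum c_iP_i$ is a combination of regular cuts with rational vertices. We take for $k$ a common denominator. For the converse, dilate by $1/k$ and use Lemma~\ref{le:easy}(a).
\end{proof}

\end{document}
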